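# Background-free measurement of the input coupling into a cavity using polarization tomography of the delayed light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarization tomography has been used to measure a 96 ± 1% input coupling into a micropillar cavity, assuming that the uncoupled light is totally reflected. Here we find the exact range of couplings that such data allow without this assumption. An off-resonant loss of 0.1% already widens it to 90–100%. For a generic cavity, time-averaged tomography cannot fix the coupling, even when single-mode detection is added. We then derive a sum rule that removes the ambiguity by isolating the light stored in the cavity. The polarization purity of this light shows when a single mode is excited, and a ratio of two signals gives the input coupling of that mode. Within coupled-mode theory, the result is exact for any prompt reflection, for polarization-dependent mode profiles, and for stationary frequency noise of any speed. For a 96% coupling, 1% errors on the signals give an error of 0.08%, or 0.2% with uncalibrated detectors.

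---

Optical microcavities store light in small volumes for many optical cycles [1]. Micropillars are especially useful because their fundamental mode radiates a directional beam, which has led to bright sources of indistinguishable photons [2].

In a quantum network, the same devices must also receive photons, as they do in single-photon filters [3] and spin-photon interfaces [4]. Two numbers then matter. The output coupling $\eta_{out}$ is the probability that a cavity photon leaves through the top mirror. The input coupling $\eta_{in}$ is the overlap between the incident beam and the cavity mode.

The depth of a reflectivity dip does not separate these numbers. They have been obtained by adding a transmission measurement [5], by recording the reflected ring-down [6], and, in a micropillar, by polarization tomography. With the last technique, Hilaire *et al.* [7] found $\eta_{in}=96\pm1\%$ and $\eta_{out}=53\pm2\%$. These analyses, like that of fiber cavities [8], rely on a model of the promptly reflected light. A recent heterodyne scheme [9] measures mirror transmissions independently of the mode matching, and requires injection through the back mirror. Polarization filtering has also been used to isolate the cavity emission and calibrate its coupling to a fiber [10], provided that no prompt light passes the filter. An unknown background is not harmless: in microwave resonators it turns the coupling coefficient into an interval [11].

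In this Letter, we determine exactly what the tomography of Ref. [7] establishes when the prompt reflection is unknown, and we give a technique that measures both couplings in this situation. It borrows the use of a modulation phase lag from phase-shift ring-down [12]. The new elements are a sum rule that cancels both the background and the frequency noise, and a purity criterion that separates two overlapping modes. Neither requires detection faster than the cavity lifetime. The work is theoretical: the numbers below are evaluations of our formulas for the parameters of Ref. [7].

We consider a beam launched from a single-mode fiber and focused on a cavity with two modes, $j=1,2$. The outgoing channels, which may be as numerous as needed, form three orthogonal groups:

- $\parallel$, the two polarizations that return into the fiber mode;
- $\perp$, all other light collected from the top mirror;
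- $L$, the losses, including absorption and transmission.

Each incoming channel is the time reverse of an outgoing one. The incident field is $\psi\,s(t)$, where $\psi$ is a unit Jones vector in $\parallel$. Temporal coupled-mode theory [13] gives the outgoing field as

$$E=C\psi\,s+\sum_j u_ja_j,\qquad \dot a_j=-\Big(i\omega_j+\frac{\kappa_j}{2}\Big)a_j+\kappa_j\alpha_j s,\qquad \alpha_j=u_j^{T}\psi. \tag{1}$$

Here $\omega_j$, $\kappa_j$ and $u_j$ are the frequency, linewidth and radiation pattern of mode $j$, and $C$ is the prompt scattering matrix. For independently decaying modes, reciprocity and energy conservation read [13]

$$C=C^T,\qquad C^\dagger C=1,\qquad \langle u_j|u_k\rangle=\delta_{jk},\qquad Cu_j^*=-u_j. \tag{2}$$

We assume nothing else about $C$. The prompt reflection may lose light, distort the beam and mix polarizations. The best-matched beam is the time reverse of the emitted one [14], so the couplings of mode $j$ are

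$$\eta_{out}=\|u_j^\parallel\|^2+\|u_j^\perp\|^2,\qquad \eta_{in}=\|u_j^\parallel\|^2/\eta_{out}. \tag{3}$$

We first keep the symmetry assumed in Ref. [7]. The modes are polarized along H and V, have fixed and distinct frequencies, and share one spatial pattern $u$. The matrix $C$ does not act on polarization. Let $f$ be the fiber channel, $c=Cf$ and $\alpha=\langle f|u\rangle$, and let the subscript $T$ denote the top channels $\parallel$ and $\perp$ together.

At laser frequency $\omega$, polarization $j$ is reflected with the profile $c_T+2\alpha\Lambda_ju_T$, where $\Lambda_j=[1-2i(\omega-\omega_j)/\kappa_j]^{-1}$. Tomography of the whole reflected beam measures the scalar products of these profiles,

$$M_{jk}=1-\ell-2g\Lambda_j-2g^*\Lambda_k^*+4P\Lambda_j\Lambda_k^*. \tag{4}$$

Here $\ell=\|c_L\|^2$ is the off-resonant loss, $g=-\alpha\langle c_T|u_T\rangle$, and $P=\eta_{in}\eta_{out}^2$. Besides the frequencies and linewidths, the data contain exactly these three numbers. Indeed, $M_{11}+M_{22}-2\,\mathrm{Re}\,M_{12}=4P|\Lambda_1-\Lambda_2|^2$ gives $P$, and $M_{11}$ then gives $\ell$ and $g$.

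The couplings compatible with the data are exactly

$$\eta_{in}=\frac{\beta^2}{P},\quad \eta_{out}=\frac{P}{\beta},\qquad\text{with}\quad |\beta-g|^2\le\ell\,(\beta-P),\quad P\le\beta\le\sqrt P. \tag{5}$$

To see this, set $\beta=|\alpha|^2=\eta_{in}\eta_{out}$. Equation (2) gives $\langle c|u\rangle=-\alpha^*$, hence $\beta-g=-\alpha\langle c_L|u_L\rangle$. Since $|\alpha|^2\|u_L\|^2=\beta-P$, the first inequality is the Cauchy–Schwarz inequality. The others state that both couplings are at most one.

Conversely, take any $\beta$ allowed by Eq. (5) and set $\alpha=\sqrt\beta$. Choose a unit vector $u$ with $\langle f|u\rangle=\alpha$ and $\|u_T\|^2=P/\beta$. Choose $c_T$ of squared norm $1-\ell$ with $-\alpha\langle c_T|u_T\rangle=g$, which is possible because physical data obey $|g|^2\le(1-\ell)P$. Choose $c_L$ of squared norm $\ell$ with $-\alpha\langle c_L|u_L\rangle=\beta-g$, which Eq. (5) permits. Then $\langle c|u\rangle=-\alpha^*$, so the antilinear map $f\leftrightarrow c$, $u\to-u$ conjugates all scalar products. It therefore extends to an antiunitary involution $J$. The matrix defined by $Cv=J(v^*)$ satisfies Eq. (2) and reproduces the data.

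For $\ell=0$, Eq. (5) gives the single value $\eta_{in}=g^2/P$, which confirms the analysis of Ref. [7] under its assumptions. For small $\ell$ and real $g$, however, the interval has the half-width

$$\delta\eta_{in}\simeq2\sqrt{\ell\,\eta_{in}(1-\eta_{out})/\eta_{out}}\approx1.8\sqrt\ell. \tag{6}$$

The square root arises because the light lost promptly can interfere with the light lost by the cavity mode.

As an example, take spectra with exactly the shape fitted in Ref. [7], so that $g=0.5088(1-\ell)$ and $P=0.2697(1-\ell)$. They allow any $\eta_{in}$ from 90.3% to 100% if $\ell=10^{-3}$, and from 79% to 100% if $\ell=10^{-2}$. This does not show that the reported value is wrong. It shows that certifying it to ±1% from these spectra alone requires $\ell\lesssim3\times10^{-5}$.

One could try to close the interval by analyzing the $\parallel$ and $\perp$ beams separately. For a generic device, this also fails. Write Eq. (1) as $E=Bz$, with $z=(\psi s,a_1,a_2)\in\mathbb C^4$. Let $B_H$ and $B_V$ be the two polarization components of the $\perp$ part of $B$, and $B_L$ its loss part. The Stokes parameters of the $\perp$ beam are linear combinations of $z^\dagger B_p^\dagger B_qz$, with $p,q\in\{H,V\}$.

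Suppose that the eight spatial profiles forming $(B_H\ B_V)$ are linearly independent, and likewise the four columns of $B_L$. Their Gram matrices $\mathcal G$ and $\mathcal G_L$ are then positive definite. Define a Hermitian matrix $D$ by

$$z^\dagger Dz=|a_1|^2-2\,\mathrm{Re}\,(a_1^*\alpha_1s)=-\frac1{\kappa_1}\frac{d|a_1|^2}{dt}. \tag{7}$$

This quantity averages to zero over time for any bounded input. The freedom to add such a total derivative is familiar from spectral factorization [15].

Add $\varepsilon D$ to the HH block of $\mathcal G$ and subtract it from $\mathcal G_L$. For small real $\varepsilon$, both matrices stay positive, so they are the Gram matrices of new vectors. The sum $B_H^\dagger B_H+B_V^\dagger B_V+B_L^\dagger B_L$ is unchanged. The new output matrix is therefore $UB$, for a unitary $U$ that is the identity on $\parallel$.

The device with $C'=UCU^T$ and $u_j'=Uu_j$ obeys Eq. (2). It has the same $\parallel$ field and the same time-averaged Stokes parameters in $\perp$, for every input spectrum and polarization. Yet $\|u_1^\perp\|^2$ has changed by $\varepsilon$, so

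$$\eta_{out}'=\eta_{out}+\varepsilon,\qquad \eta_{in}'=\frac{\eta_{in}\eta_{out}}{\eta_{out}+\varepsilon}. \tag{8}$$

For a fixed device and alignment, no time-averaged tomography of these two beams, or of their sum, can thus determine either coupling.

The independence hypothesis holds for almost every device. To check this, note that the vectors $iu_j$ can be completed to an orthonormal basis fixed by $v\mapsto Cv^*$. Any two solutions of Eq. (2) are therefore related by $C\to UCU^T$, $u_j\to Uu_j$ for some unitary $U$. The product $\det\mathcal G\det\mathcal G_L$ is real-analytic in $U$. It is nonzero when each column of $B$ is an equal superposition of an H, a V and a loss channel, all with distinct profiles, so it vanishes only on a set of measure zero.

The situation changes when the measurement is sensitive to the time that light spends in the cavity. We return to the general device, and let the frequencies $\omega_j(t)$ fluctuate as a stationary process independent of the probe. We write $s=m(t)e^{-i\omega t}$, with a prescribed power $\mu(t)=|m(t)|^2$. The phase of $m$ may contain chirp or laser noise. Solving Eq. (1) gives

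$$E\,e^{i\omega t}=m(t)\,C\psi+\int_0^\infty h(t,\tau)\,m(t-\tau)\,e^{i\omega\tau}d\tau, \tag{9}$$

where

$$h=\sum_j\kappa_j\alpha_jG_ju_j,\qquad G_j=\exp\Big[-\frac{\kappa_j\tau}{2}-i\int_{t-\tau}^t\omega_j(t')\,dt'\Big].$$

A detector that selects channels with a projector $\Pi$ records $I=\overline{\langle E|\Pi|E\rangle}$, where the bar is the noise average. We subtract the off-resonant level $I_\infty=\mu(t)\langle C\psi|\Pi|C\psi\rangle$ and integrate symmetrically over $\omega$.

The term quadratic in $h$ follows from Parseval's identity. For the interference term, we use Dirichlet's formula

$$\lim_{W\to\infty}\int_0^\infty F(\tau)\frac{\sin W\tau}{\pi\tau}\,d\tau=\frac{F(0)}2,\qquad F(\tau)=\overline{G_j\,m^*(t)\,m(t-\tau)}.$$

Since $F$ decays exponentially, it suffices that it be Hölder continuous at $\tau=0$. We assume this condition, which even white frequency noise satisfies. The result is the sum rule

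$$\int\frac{d\omega}{2\pi}\,(I-I_\infty)=\mu(t)\,\mathrm{Re}\,\langle C\psi|\Pi|h_0\rangle+\int_0^\infty p_\Pi(\tau)\,\mu(t-\tau)\,d\tau, \tag{10}$$

with $h_0=\sum_j\kappa_j\alpha_ju_j$ and $p_\Pi(\tau)=\overline{\langle h|\Pi|h\rangle}$.

The unknown matrix $C$ now appears only in a term that follows the incident power instantaneously and does not depend on the decay of the mode. This term can be removed in two ways.

The first is to modulate the power, $\mu=1+v\cos\Omega t$, and keep the coefficient of $v\sin\Omega t$. The second uses constant power and slow detectors. One switches on an intracavity absorption $\gamma$, for instance by electro-absorption in a contacted pillar, and subtracts the resulting integral from the one without absorption. The absorber is assumed only to multiply both $G_j$ by $e^{-\gamma\tau/2}$, up to a common frequency shift that drops out of $p_\Pi$. Either way, one obtains the delayed signal

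$$Q_\Pi=\int_0^\infty K(\tau)\,p_\Pi(\tau)\,d\tau=\sum_{j,k}\Gamma_{jk}\,\alpha_j\alpha_k^*\,\langle u_k|\Pi|u_j\rangle, \tag{11}$$

where $K=\sin\Omega\tau$ or $K=1-e^{-\gamma\tau}$, and $\Gamma_{jk}=\kappa_j\kappa_k\int_0^\infty K\,\overline{G_jG_k^*}\,d\tau$.

Polarization tomography now separates the two modes. With an analyzer in the $\parallel$ beam, Eq. (11) reads $Q_\Pi=\mathrm{Tr}(\Pi\rho)$, where

$$\rho=\sum_{j,k}\Gamma_{jk}\,\alpha_j\alpha_k^*\,|u_j^\parallel\rangle\langle u_k^\parallel|,\qquad \det\rho=|\alpha_1\alpha_2|^2\,|\det A|^2\det\Gamma. \tag{12}$$

The matrix $A$ has columns $u_1^\parallel$ and $u_2^\parallel$. We assume that it is invertible, meaning that the two modes reach the fiber with different polarizations. We also assume that the modes differ in linewidth or in frequency.

Under these conditions, $\Gamma$ is positive definite for every $\gamma>0$ and for $0<\Omega\le\sqrt{\kappa_1\kappa_2}$. To prove it, write $\kappa_{1,2}=\kappa\pm\Delta$ and first take a fixed splitting $\delta=\omega_1-\omega_2$. With the absorber, $\Gamma$ is the Gram matrix of two distinct exponentials for a positive weight. With modulation, $\Gamma_{jk}=\kappa_j\kappa_k\Omega/(\Omega^2+\lambda_{jk}^2)$, where $\lambda_{jj}=\kappa_j$ and $\lambda_{12}=\lambda_{21}^*=\kappa+i\delta$. The diagonal is positive, and $\det\Gamma$ has the sign of

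$$|\Omega^2+\lambda_{12}^2|^2-(\Omega^2+\kappa_1^2)(\Omega^2+\kappa_2^2)=(\delta^2+\Delta^2)\,(\delta^2+\Delta^2+2\kappa_1\kappa_2-2\Omega^2). \tag{13}$$

This is positive unless $\delta=\Delta=0$, when it vanishes.

With noise, $\overline{G_1G_2^*}=e^{-\kappa\tau}\chi(\tau)$, where $\chi$ is the autocorrelation function of the relative phase factor. By Bochner's theorem, $\chi(\tau)=\int e^{-i\delta\tau}d\nu(\delta)$ for a probability measure $\nu$. Hence $\Gamma$ is an average of the matrices just considered, whatever the speed of the noise. It is positive definite unless $\Delta=0$ and $\nu$ is concentrated at zero, which is the excluded case of identical modes.

It follows that $\rho/\mathrm{Tr}\rho$ is a true polarization density matrix. Its purity, the length of its Poincaré vector, is $[1-4\det\rho/(\mathrm{Tr}\rho)^2]^{1/2}$. By Eq. (12), *the delayed light is fully polarized if and only if a single cavity mode is excited*. This occurs for exactly two incident polarizations. Since $\rho$ is linear in $|\psi\rangle\langle\psi|$, both can be calculated from measurements with horizontal, vertical, diagonal and circular inputs.

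Choose the polarization that excites only mode $j$. Tomography gives the emitted polarization $\phi=u_j^\parallel/\|u_j^\parallel\|$ up to a phase, and hence $\xi=|\phi^T\psi|$. This factor equals one for orthogonally polarized modes. As $|\alpha_j|^2=\xi^2\eta_{in}\eta_{out}$, the delayed signals of the two beams are

$$Q_\parallel=\Gamma_{jj}\,\xi^2\eta_{out}^2\,\eta_{in}^2,\qquad Q_\perp=\Gamma_{jj}\,\xi^2\eta_{out}^2\,\eta_{in}(1-\eta_{in}). \tag{14}$$

We obtain our main result:

$$\boxed{\ \eta_{in}=\frac{Q_\parallel}{Q_\parallel+Q_\perp},\qquad \eta_{out}=\frac{Q_\parallel+Q_\perp}{\xi\sqrt{\Gamma_{jj}\,Q_\parallel}}\ } \tag{15}$$

The input coupling requires no lineshape fit and no knowledge of $C$, the noise, the linewidths, $v$ or $\gamma$. If the modes share one spatial pattern, $h$ always has that pattern. The first formula then holds for any incident polarization, even without the birefringence needed in Ref. [7].

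The output coupling requires absolute signals and the factor $\Gamma_{jj}$. This factor equals $\Omega\kappa_j^2/(\kappa_j^2+\Omega^2)$ or $\kappa_j\gamma/(\kappa_j+\gamma)$, independently of the noise. With modulation, $\kappa_j$ follows from the ratio of the signals at two values of $\Omega$.

The signal $Q_\perp$ can be found by subtracting $Q_\parallel$ from the signal of the whole beam. It is better measured directly, by launching the light through a mode sorter that sends the rejected part to a second detector. The detection efficiencies can then be eliminated too, provided that each is uniform over its channels.

Let $\tilde Q_\parallel$ and $\tilde Q_\perp$ be the uncalibrated signals. By Eq. (14), $X=\tilde Q_\parallel^{1/2}/\xi$ is proportional to $\eta_{in}$, and $Y=\tilde Q_\perp/(\xi\tilde Q_\parallel^{1/2})$ is proportional to $1-\eta_{in}$. A lossless change of the beam size, such as that made with the beam adapter of Ref. [7], changes $\eta_{in}$ to an unknown value $\eta_{in}'$ and leaves both constants unchanged. Eliminating the constants gives

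$$\eta_{in}=\frac{X\,(Y'-Y)}{XY'-X'Y}. \tag{16}$$

We finally evaluate the accuracy, with $Q_\perp$ measured directly. To first order, Eqs. (15) and (16) give respectively

$$\frac{\delta\eta_{in}}{\eta_{in}(1-\eta_{in})}=\delta\ln\frac{Q_\parallel}{Q_\perp},\qquad \frac{\delta\eta_{in}}{\eta_{in}(1-\eta_{in})}=\frac{\eta_{in}'\,\delta\ln(X'/X)+(1-\eta_{in}')\,\delta\ln(Y'/Y)}{\eta_{in}-\eta_{in}'}. \tag{17}$$

Unlike the ambiguity of Eq. (6), these errors vanish as the coupling approaches unity. At $\eta_{in}=96\%$, errors of 1% on each signal give at most 0.08% with calibrated detectors. They give at most 0.2% with Eq. (16) and $\eta_{in}'=76\%$.

A finite scan is sufficient. Let $S(W)$ be the integral of the quadrature or difference signal over detunings within $\pm W$, normalized as in Eq. (10). For slow, bounded noise and finitely many sidebands, this signal is an average of rational functions whose poles lie in a bounded disk. Outside that disk, its Laurent series gives $S(W)=Q+b_1/W+b_3/W^3+\cdots$. Hence $2S(W)-S(W/2)=Q+O(W^{-3})$. For a centered Lorentzian of width $\kappa$, the leading remainder is a fraction $\kappa^3/(2\pi W^3)$ of its area. A residual baseline would add a term proportional to $W$, which a third window removes.

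The two-window estimator weights the inner and outer halves of the scan by $w=1$ and $w=2$. Let $N$ be the number of incident photons, spread uniformly over the scan, multiplied by the detection efficiency. With $v=1$, each count contributes $(2W/\pi N)\,w\sin\Omega t$. With the absorber on for half of the time, each contributes $\pm(2W/\pi N)\,w$. The mean of $w^2$ is $5/2$ and the reflectivity is at most one, so the Poisson variances of $Q_\parallel$ and $Q_\perp$ sum to at most $10W^2/(\pi^2N)$. To first order, the shot-noise error therefore obeys

$$\delta\eta_{in}\le\frac{\sqrt{10}\,W}{\pi\sqrt N\,(Q_\parallel+Q_\perp)}. \tag{18}$$

For $W=10\kappa$, $\xi=1$ and $N=10^{12}$, about 0.2 µJ, this is 0.04% with $\Omega=0.1\kappa$ and below 0.01% with $\gamma=\kappa$.

The modulated version also needs a good time reference. Suppose that the channels of beam $\sigma\in\{\parallel,\perp\}$ are detected with unknown delays of at most $\tau_b$. The complex amplitude of Eq. (10) in each channel is then rotated by at most $\Omega\tau_b$. After baseline subtraction, the Cauchy–Schwarz inequality gives

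$$|\delta Q_\sigma|\le\Omega\tau_b\,\kappa_j\big(P_\sigma+\sqrt{R_\sigma P_\sigma}\big), \tag{19}$$

where $P_\sigma=Q_\sigma/\Gamma_{jj}$ and $R_\sigma$ is the off-resonant reflectivity into that beam. For $R_\perp=0.15$, $R_\parallel=0.85$ and $\Omega\le0.1\kappa$, this yields $|\delta\eta_{in}|\lesssim0.3\,\kappa\tau_b$. An accuracy of 0.1% is thus ensured by $\tau_b\approx5$ ps for a linewidth of 100 MHz, but only by about 20 fs for the micropillar of Ref. [7]. The absorber version has no timing requirement, which favors it for such short-lived cavities. Both versions assume a linear response and a prompt scattering that is constant over the scan, so other transverse modes must lie well outside it.

In summary, we have found the exact range of couplings allowed by conventional polarization tomography, and shown that time-averaged tomography cannot determine them for a generic cavity. Tomography of the delayed light determines them for each mode, without assuming total reflection of the uncoupled light, a common mode profile or a stable resonance. Relative errors on its signals are reduced in proportion to the mismatch $1-\eta_{in}$. The technique remains to be tested experimentally, and is suited to the near-unity couplings that deterministic photonic gates require.

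---

[1] K. J. Vahala, Nature **424**, 839 (2003).

[2] N. Somaschi *et al.*, Nat. Photonics **10**, 340 (2016).

[3] L. De Santis *et al.*, Nat. Nanotechnol. **12**, 663 (2017).

[4] A. Medeiros *et al.*, "Spin-to-polarization mapping with a coherent quantum dot-cavity receiver," arXiv:2609.03910 (2026).

[5] C. J. Hood, H. J. Kimble, and J. Ye, Phys. Rev. A **64**, 033804 (2001).

[6] T. Isogai *et al.*, Opt. Express **21**, 30114 (2013).

[7] P. Hilaire, C. Antón, C. Kessler, A. Lemaître, I. Sagnes, P. Senellart, and L. Lanco, "Accurate measurement of a 96% input coupling into a cavity using polarization tomography," arXiv:1802.09862 (2018).

[8] J. Gallego *et al.*, Appl. Phys. B **122**, 47 (2016).

[9] A. D. Spector and T. Kozlowski, Opt. Express **32**, 27112 (2024).

[10] Y. Serov *et al.*, "Telecom C-band single-photon sources with a semiconductor-dielectric microresonator," arXiv:2604.06869 (2026).

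[11] D. Rieger *et al.*, Phys. Rev. Applied **20**, 014059 (2023).

[12] J. M. Herbelin *et al.*, Appl. Opt. **19**, 144 (1980).

[13] W. Suh, Z. Wang, and S. Fan, IEEE J. Quantum Electron. **40**, 1511 (2004).

[14] M. Bader *et al.*, New J. Phys. **15**, 123008 (2013).

[15] J. C. Willems, IEEE Trans. Autom. Control **16**, 621 (1971).
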